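\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\bdim}{\mathbf{dim}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The two-row theorem for cyclic quivers]
{A short proof of the two-row theorem for cyclic quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
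We give a short proof of Henderson's theorem that a nilpotent orbit
closure of a cyclic quiver has trivial local intersection cohomology
at every point with at most two Jordan blocks. An induction on the
dimension leaves only the cohomology in degree $2$ in doubt. This
vanishes because the locus where it could occur is locally the zero
set of two determinants.
\end{abstract}
\maketitle

\section{Introduction}
The nilpotent representations of a cyclic quiver with $n$ vertices, on
a fixed graded vector space, fall into finitely many orbits. These are
indexed by Young diagrams with labels in $\Z/n\Z$, each row standing for
a Jordan block. Henderson proved in \cite[Theorem 3.1]{tworow} that the
closure of any such orbit is rationally smooth along the orbits with at
most two rows. The purpose of this paper is to give a short proof of that
result (Theorem \ref{mainthm} below), valid for all $n\geq 1$.

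The theorem has a meaning for the affine Hecke algebra of $GL_d$ at a
root of unity. Through Ginzburg's multiplicity formula, it says that the
standard modules attached to nilpotents with at most two Jordan blocks
have no repeated composition factor (see \cite[\S3]{tworow}). In that
form it was first obtained by Graham and Lehrer \cite{grahamlehrer},
using affine Temperley--Lieb algebras.

The proof in \cite{tworow} identifies the fibres of a resolution with
Springer fibres, finds the closure order and the codimensions of the
two-row orbits in four cases, and matches these data against Green
polynomials. Henderson later gave a second proof in \cite{cancellation}.
There he starts from Lusztig's description of the stalks by affine
Kazhdan--Lusztig polynomials, and proves a cancellation theorem which
brings the two-row case down to the infinite dihedral group.

Our proof is a single induction. Deleting the first column of a diagram
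gives a partial resolution of the orbit closure, and over the two-row
locus its source is rationally smooth by the induction hypothesis. Near
a given point, after transposing if necessary, the only issue is a
projective line lying over each point of a closed subset $Z$. Such lines
can contribute to intersection cohomology only where $Z$ has codimension
at least $3$. But $Z$ is the locus where there is no cyclic vector, and
locally it is enough to test two vectors. So $Z$ is defined by two
equations, and the theorem follows. We need no formula for the
dimensions of orbits, no description of the closure order, and no
Springer or Kazhdan--Lusztig theory. The one deep input is the
Decomposition Theorem, which \cite{tworow} also uses.

Several ingredients come from earlier work. The partial resolution is the
first stage of the resolution in \cite[\S4]{tworow}, and deleting columns
goes back to Kraft and Procesi \cite{kraftprocesi}. Induction along maps
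whose fibres are points and lines is familiar from Schubert varieties
\cite{springer}. The closest precedent is Zwara's study of singularities
in codimension two \cite[\S3]{zwara}. He removes socles and tops from a
representation with two summands until each lies in a single degree, and
arrives at an ordinary nilpotent cone; the division into cases in our
\S6 is the same as his. Zwara does not discuss intersection cohomology,
but his reductions do not depend on the codimension. They would therefore
yield another proof of the theorem, resting on Bongartz's results on
smooth equivalence \cite{bongartz} and on Borho and MacPherson's theorem
that the nilpotent cone is rationally smooth \cite{borhomacpherson}. We
use neither. What appears to be new here is the argument with two
equations (Lemmas \ref{toplemma} and \ref{detlemma}), which closes the
induction directly.

Notation is fixed in \S2. In \S3 we state the theorem and give a
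criterion for rational smoothness. The partial resolution is constructed
in \S4, two lemmas of linear algebra are proved in \S5, and the induction
is carried out in \S6. All varieties are complex, and open subsets are
Zariski open.

\section{Nilpotent Orbits and Their Diagrams}
Let $n\geq 1$ and $I=\Z/n\Z$. Take a finite-dimensional graded vector
space $V=\bigoplus_{i\in I}V_i$, and put $d_i=\dim V_i$, $d=\dim V$ and
$\bdim V=(d_i)_{i\in I}$. The representations of the cyclic quiver on $V$
form the vector space
\[ E_V=\{x\in\End(V)\mid x(V_i)\subseteq V_{i-1}\text{ for all }i\}. \]
The group $\prod_i GL(V_i)$ acts by conjugation, and a \emph{nilpotent
orbit} is an orbit consisting of nilpotent endomorphisms.

For $i\in I$ and $l\geq 0$, let $[i;l)$ be the representation with basis
$e_0,\dots,e_{l-1}$, where $e_k$ has degree $i+k$, and with
$e_k\mapsto e_{k-1}$ and $e_0\mapsto 0$. We draw it as a row of $l$ boxes
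labelled $i,i+1,\dots,i+l-1$. By the graded Jordan normal form, a
nilpotent $x\in E_V$ is a direct sum of nonempty rows, unique up to order
and isomorphism. Aligning them on the left gives the \emph{diagram} of
$x$. We write $\cO_\bl$ for the orbit with diagram $\bl$, and
$\bmu\leq\bl$ when $\cO_\bmu\subseteq\overline{\cO_\bl}$.

The vector $\bdim\ker x^k$ counts the labels in the first $k$ columns,
so these vectors, for all $k$, determine the orbit of $x$. The vector
$\bdim\coker x$ counts the last labels of the rows. In particular, the
number of rows is $\dim\ker x=\dim\coker x$. Rank--nullity for
$x:V_j\to V_{j-1}$ gives
\begin{equation}\label{indexeqn}
\dim(\ker x)_j-\dim(\coker x)_{j-1}=d_j-d_{j-1}\qquad(j\in I).
\end{equation}

If $K$ is an $x$-stable graded subspace, let $x_K$ and $x_{V/K}$ be the
induced representations. Since $\coker x_{V/K}$ is a quotient of
$\coker x$, passing to $x_{V/K}$ does not increase the number of rows.
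Also, the orbit closure of $x$ contains a copy of $x_K\oplus x_{V/K}$:
write $x$ in block triangular form and scale the off-diagonal block to
zero.

\section{Local Intersection Cohomology}
For an irreducible variety $X$, let $IC(X)$ be its intersection
cohomology complex, normalized to be the constant sheaf $\C$ in degree
$0$ on the smooth locus. We say that $X$ has \emph{trivial stalk} at $x$
if $\cH^0_xIC(X)=\C$ and $\cH^k_xIC(X)=0$ for all $k\neq 0$. If this holds
at every point, $X$ is \emph{rationally smooth}. For $\bmu\leq\bl$ and
$x\in\cO_\bmu$, put
\[ \tilde K_{\bl,\bmu}(t)=\sum_{k\geq 0}
\dim\cH^{2k}_xIC(\overline{\cO_\bl})\,t^k. \]
Here is the result to be proved.

\begin{theorem}[Henderson]\label{mainthm}
Every nilpotent orbit closure $\overline{\cO_\bl}$ has trivial stalk at
each of its points with at most two rows. In particular,
$\tilde K_{\bl,\bmu}(t)=1$ whenever $\bmu\leq\bl$ and both diagrams have
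at most two rows.
\end{theorem}

Besides proper base change, we use three standard facts
\cite{bbd,goreskymacpherson}.
\begin{itemize}
\item[(I)] The stalks of $IC(X)$ are unchanged by passing to an open
subset, or by taking the product with an affine space.
\item[(II)] The sheaf $\cH^0IC(X)$ contains the constant sheaf. For
$k>0$, the support of $\cH^kIC(X)$ is empty or has codimension greater
than $k$.
\item[(III)] If $p:Y\to X$ is a proper birational morphism of irreducible
varieties, then $IC(X)$ is a direct summand of $Rp_*IC(Y)$.
\end{itemize}
The last is a special case of the Decomposition Theorem
\cite[Th\'eor\`eme 6.2.5]{bbd}.

\begin{lemma}\label{toplemma}
Let $p:Y\to X$ be a proper birational morphism of irreducible varieties,
with $Y$ rationally smooth.
\begin{enumerate}
\item If $p^{-1}(x)$ is a point, then $X$ has trivial stalk at $x$.
\item Let $Z\subset X$ be a closed subset whose irreducible components
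all have codimension at most $2$. If $p$ is bijective over
$X\setminus Z$ and is a $\PP^1$-bundle over $Z$, then $X$ is rationally
smooth.
\end{enumerate}
\end{lemma}
\begin{proof}
By hypothesis and (II), $IC(Y)$ is the constant sheaf. So by (III),
$\cH^kIC(X)$ is a direct summand of $R^kp_*\C$, whose stalk at $x$ is
$H^k(p^{-1}(x))$. Since $\cH^0_xIC(X)\neq 0$, this proves (1), and it
reduces (2) to the vanishing of $\cH^2IC(X)$. Now $R^2p_*\C$ is a local
system of rank one on $Z$, extended by zero. The support of a direct
summand is therefore a union of connected components of $Z$. Each of
these has codimension at most $2$, so by (II) the support of
$\cH^2IC(X)$ is empty.
\end{proof}

\begin{remark}
The bound on the codimension is essential. The variety of singular
$2\times 2$ matrices has a resolution whose only nontrivial fibre is a
$\PP^1$ over the origin. That point has codimension $3$, and
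$\cH^2IC$ is nonzero there.
\end{remark}

\section{Partial Resolutions of the Orbit Closures}
Suppose $V\neq 0$, and let $\cO_\bl\subseteq E_V$ be a nilpotent orbit.
Write $\bl^-$ for $\bl$ with its first column deleted. Let $\Gr$ be the
variety of graded subspaces $K\subseteq V$ such that $\bdim K$ counts the
labels in the first column of $\bl$. It is a product of Grassmannians.
Define
\[ Y_\bl=\{(x,K)\in E_V\times\Gr\mid
x(K)=0,\ x_{V/K}\in\overline{\cO_{\bl^-}}\}, \]
where the orbit closure is taken in $E_{V/K}$, and let $p(x,K)=x$.

\begin{lemma}\label{geomlemma}
\begin{enumerate}
\item The variety $Y_\bl$ is irreducible. It is covered by open sets of
the form $\C^m\times\overline{\cO_{\bl^-}}$, in which the second
coordinate of $(x,K)$ is isomorphic to $x_{V/K}$.
\item The map $p$ is proper, has image $\overline{\cO_\bl}$, and is an
isomorphism over $\cO_\bl$.
\end{enumerate}
\end{lemma}
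\begin{proof}
Let $C$ be a graded complement to some member of $\Gr$. The graded
complements to $C$ form an open subset $A\subseteq\Gr$, which is an
affine space. For $K\in A$ we have $C\cong V/K$ and
$V\cong V/C\oplus V/K$. Thus an element $x\in E_V$ killing $K$ amounts to
two arbitrary maps of degree $-1$, namely $C\to V/C$ and
$C\to V/K\cong C$. The second is $x_{V/K}$. So the part of $Y_\bl$ over
$A$ is
\[ A\times\bigoplus_{i\in I}\Hom(C_i,(V/C)_{i-1})
\times\overline{\cO_{\bl^-}}. \]
These open sets are irreducible and cover $Y_\bl$, and any two of them
meet. This proves (1). It also shows that $Y_\bl$ is closed in
$E_V\times\Gr$, so $p$ is proper.

If $K=\ker x$, then $\ker(x_{V/K})^k=(\ker x^{k+1})/K$ for all $k$. Hence
a point $(x,K)\in Y_\bl$ has $x\in\cO_\bl$ exactly when $K=\ker x$ and
$x_{V/K}\in\cO_{\bl^-}$. Both conditions are open on $Y_\bl$. So
$x\mapsto(x,\ker x)$ identifies $\cO_\bl$ with the dense open subset
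$p^{-1}(\cO_\bl)$, and (2) follows.
\end{proof}

\section{Preliminary Lemmas}
Only one kind of fibre of $p$ has to be determined.

\begin{lemma}\label{fibrelemma}
Suppose that all the $d_j$ are equal and that $\bl=[i;d)$. If
$x\in\overline{\cO_\bl}$ and $\ker x$ is a two-dimensional subspace of
$V_i$, then $p^{-1}(x)=\{x\}\times\PP(\ker x)$.
\end{lemma}
\begin{proof}
Let $K\subset\ker x$ be a line. We must show that $x_{V/K}$ lies in the
orbit closure of $\bl^-=[i+1;d-1)$. By \eqref{indexeqn}, $\coker x$ lies
in degree $i-1$. So $x_{V/K}$ has at most two rows, each ending in $i-1$.
One row begins with $i$, because $x_{V/K}$ kills $(\ker x)/K$. Its length
$b$ is then divisible by $n$, as is $d$. The other row, possibly empty,
has length $d-b-1\equiv-1\pmod n$, so
\[ x_{V/K}\cong[i+1;d-b-1)\oplus[i;b). \]
The first summand is a subrepresentation of $[i+1;d-1)$, and the second
is the corresponding quotient. By the last observation of \S2, their sum
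lies in $\overline{\cO_{\bl^-}}$.
\end{proof}

The next lemma supplies the bound on the codimension. The grading plays
no part in it.

\begin{lemma}\label{detlemma}
Let $U\subseteq\End(V)$ be an irreducible locally closed subvariety
consisting of nilpotent endomorphisms with at most two Jordan blocks. Let
$Z\subseteq U$ be the closed subset where there are exactly two. Then
every irreducible component of $Z$ has codimension at most $2$ in $U$.
\end{lemma}
\begin{proof}
Let $x\in Z$, and choose $v_1,v_2$ spanning a complement to $x(V)$. Then
$V=\C v_1+\C v_2+z(V)$ for all $z$ in an open neighbourhood $U'$ of $x$.
Fix a basis of $V$, and consider the regular functions
\[ f_k(z)=\det(v_k,\,zv_k,\,\dots,\,z^{d-1}v_k)\qquad(k=1,2). \]
If $z\in U'$ has two blocks, it has no cyclic vector, so
$f_1(z)=f_2(z)=0$. If it has one block, some $v_k$ lies outside the
hyperplane $z(V)$. This vector is cyclic, so $f_k(z)\neq 0$. Thus
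$Z\cap U'$ is the zero set of $f_1$ and $f_2$, and Krull's height theorem
gives the result.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}
We use induction on $d$, for all graded spaces and all orbits at once.
The case $d=0$ is trivial. Let $d>0$, let $X$ be the open subset of
$\overline{\cO_\bl}$ where the kernel has dimension at most $2$, and let
$x\in X$. For every $(z,K)\in p^{-1}(X)$, the representation $z_{V/K}$
has at most two rows and has dimension less than $d$. So $p^{-1}(X)$ is
rationally smooth, by Lemma \ref{geomlemma}(1), fact (I) and the
induction hypothesis. By Lemma \ref{geomlemma}(2), we may therefore apply
Lemma \ref{toplemma} to $p$ over any nonempty open subset of $X$.

If $p^{-1}(x)$ is a point, Lemma \ref{toplemma}(1) finishes the proof.
Otherwise $\ker x$ contains two distinct members of $\Gr$. As
$\dim\ker x\leq 2$, they are lines of the same degree $i$, and they span
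$\ker x$. So we may assume that $\bl=[i;d)$ and that $\ker x$ is a
two-dimensional subspace of $V_i$.

Grade the dual space by $(V^*)_j=(V_{-j})^*$. Transposition is an
isomorphism $E_V\to E_{V^*}$ which takes orbits to orbits and preserves
the number of rows. The preceding argument thus applies equally to the
transpose of $x$, whose kernel is $(\coker x)^*$. So we may also assume
that the two-dimensional space $\coker x$ lies in a single degree. Now
\eqref{indexeqn} for $x$ shows that each difference $d_j-d_{j-1}$ is
even. The same equation for an element of $\cO_\bl$, which has one row,
shows that $|d_j-d_{j-1}|\leq 1$. Hence all the $d_j$ are equal.

Let $U=\{z\in X\mid\ker z\subseteq V_i\}$. This is an open neighbourhood
of $x$, since the condition says that $z$ is injective on $V_j$ for all
$j\neq i$. Let $Z\subset U$ be the subset where $\dim\ker z=2$. Over
$z\in U\setminus Z$, the fibre of $p$ is the single point $(z,\ker z)$.
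Over $Z$ the kernels form a vector bundle of rank $2$, and $p^{-1}(Z)$ is
its projectivization by Lemma \ref{fibrelemma}. By Lemma \ref{detlemma},
every irreducible component of $Z$ has codimension at most $2$ in $U$.
Lemma \ref{toplemma}(2) now shows that $U$ is rationally smooth, so
$\overline{\cO_\bl}$ has trivial stalk at $x$.\qed

\begin{thebibliography}{99}

\bibitem{bbd}
A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers},
Ast\'erisque \textbf{100} (1982), 5--171.

\bibitem{bongartz}
K.~Bongartz, \emph{Minimal singularities for representations of Dynkin
quivers}, Comment. Math. Helv. \textbf{69} (1994), 575--611.

\bibitem{borhomacpherson}
W.~Borho and R.~MacPherson, \emph{Partial resolutions of nilpotent
varieties}, Ast\'erisque \textbf{101--102} (1983), 23--74.

\bibitem{goreskymacpherson}
M.~Goresky and R.~MacPherson, \emph{Intersection homology II},
Invent. Math. \textbf{72} (1983), 77--129.

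\bibitem{grahamlehrer}
J.~J.~Graham and G.~I.~Lehrer, \emph{The two-step nilpotent
representations of the extended affine Hecke algebra of type $A$},
Compositio Math. \textbf{133} (2002), 173--197.

\bibitem{tworow}
A.~Henderson, \emph{Two-row nilpotent orbits of cyclic quivers},
Math. Z. \textbf{243} (2003), 127--143; arXiv:math/0111184.

\bibitem{cancellation}
A.~Henderson, \emph{Nilpotent orbits of linear and cyclic quivers and
Kazhdan--Lusztig polynomials of type A}, Represent. Theory \textbf{11}
(2007), 95--121; arXiv:math/0501054.

\bibitem{kraftprocesi}
H.~Kraft and C.~Procesi, \emph{Minimal singularities in $GL_n$},
Invent. Math. \textbf{62} (1981), 503--515.

\bibitem{springer}
T.~A.~Springer, \emph{Quelques applications de la cohomologie
d'intersection}, S\'eminaire Bourbaki, exp.~589, Ast\'erisque
\textbf{92--93} (1982), 249--273.

\bibitem{zwara}
G.~Zwara, \emph{Codimension two singularities for representations of
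extended Dynkin quivers}, Manuscripta Math. \textbf{123} (2007),
237--249; arXiv:math/0603683.

\end{thebibliography}
\end{document}
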